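\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,section]{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\eps}{\varepsilon}

\title{Semi-Streaming Approximate Maximum Weight Matching\\
in General Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a greedy algorithm for $(1-\eps)$-approximate maximum weight matching
in general graphs with $n$ vertices and polynomially bounded integer weights.
Its analysis is short and has two consequences.
\begin{itemize}[leftmargin=*]
\item \textbf{Semi-streaming.}
The algorithm is deterministic and makes $\lceil6/\eps\rceil^2$ passes,
with or without weights.
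This reproves the semi-streaming theorem of Chen (2026) with the same space bounds,
and removes the factor $\log(1/\eps)$ from its weighted pass bound.
\item \textbf{Incremental.}
As a by-product, $m$ edge insertions can be handled deterministically in total time
$O(m\eps^{-3}\log n+n\eps^{-6}\log^3n)$,
which recovers Chen's incremental theorem.
\end{itemize}
The algorithm keeps a multiset of edges and prices each vertex
by averaging a few of the weights stored at it.
The streaming proof uses one potential function and one classical result,
Edmonds's description of the matching polytope.
\end{abstract}

\section{Introduction}

We consider approximate matchings in a simple graph $G=(V,E,w)$ on $n$ vertices,
whose edge weights are integers between $1$ and $W=n^{O(1)}$.
Write $\mu_w(G)$ for the largest weight of a matching
and $\mu(G)$ for the largest number of edges in one.
An \emph{$\alpha$-MWM} is a matching of weight at least $\alpha\mu_w(G)$,
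and an \emph{MWM} is a $1$-MWM.
When $W=1$ we say \emph{MCM} instead.

\paragraph{Semi-streaming matching.}
Here the edges can only be read in sequential passes, in adversarial order,
and memory is nearly linear in $n$ for fixed $\eps$~\cite{FKMSZ05}.
If the number of passes may grow with $n$,
then $O(\eps^{-1}\log n)$ passes are enough for a $(1-\eps)$-MWM~\cite{AG18,Ass24}.
Our concern is with bounds in $\eps$ alone.

For bipartite graphs, $O(\eps^{-2})$ passes are known
without weights~\cite{ALT21} and with weights~\cite{BCDLST25}.
For general graphs, augmenting-path methods reached
$O(\eps^{-4})$ passes without weights~\cite{FMU22,MMSS25,IKY25}
and a much larger polynomial with weights~\cite{HS23}.
Assadi~\cite[Open Question~2]{Ass24} asked whether
general graphs also admit $O(\eps^{-2})$ passes.

Two recent papers address this question.
Terao~\cite{Ter26} finds a $(1-\eps)$-MCM in $O(\eps^{-2})$ passes
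and $O(n\eps^{-2})$ words, and announces a weighted version
with $O(\eps^{-2}\log(1/\eps))$ passes.
Chen~\cite[Theorem~1.1]{Che26} proves both of these pass bounds,
using $O(\mu(G)\eps^{-2}\log n)$ bits without weights
and $O(\mu(G)\eps^{-2}\log^2n)$ bits with weights.
Our main result is a simpler proof of Chen's theorem.
It treats both cases at once, and it needs no factor $\log(1/\eps)$.

\begin{theorem}
\label{thm:streaming}
For $0<\eps\leq1$, a deterministic algorithm finds a $(1-\eps)$-MWM of a general graph
in $\lceil6/\eps\rceil^2$ passes and $O(\mu(G)\eps^{-2}\log(2W)\log n)$ bits.
In particular, $O(\eps^{-2})$ passes suffice for
\begin{enumerate}[label=\arabic*.,nosep]
\item a $(1-\eps)$-MCM, in $O(\mu(G)\eps^{-2}\log n)$ bits;
\item a $(1-\eps)$-MWM, in $O(\mu(G)\eps^{-2}\log^2n)$ bits.
\end{enumerate}
\end{theorem}

\paragraph{Incremental matching.}
Here edges are inserted one at a time into an empty graph,
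and a good matching must be available after each insertion.
Chen~\cite[Theorem~1.2]{Che26} obtained total time
$O((m\eps^{-3}+n\eps^{-6})\log^3n)$ for general graphs.
Our algorithm gives this bound with little extra work.

\begin{theorem}
\label{thm:incremental}
For $0<\eps\leq1/4$, a deterministic algorithm keeps an explicit $(1-\eps)$-MWM
during $m$ insertions into an empty $n$-vertex graph in total time
$O(m\eps^{-3}\log n+n\eps^{-6}\log^3n)$.
\end{theorem}

We do not address the decremental and fully dynamic results of~\cite{Che26}.

\subsection{Overview of our approach}

Take $k=\Theta(1/\eps)$ and suppose first that $G$ is unweighted.
In $k^2$ rounds we build a multiset $X$ of about $k^2\mu(G)$ edges
which, scaled down by about $k^2$, is a fractional matching.

\paragraph{Prices.}
In round $t$, a vertex $v$ may carry $t$ edges of $X$ for free.
Each further edge raises its \emph{price} $y_v$ by $2/k$.
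The \emph{gain} of an edge $uv$ is $1-y_u-y_v$,
and the potential is roughly $|X|$ minus the charges for exceeding the free allowance.
Adding an edge earns its gain,
and raising the allowance from $t$ to $t+1$ refunds $\sum_vy_v$.
So a round earns at least $\mu(G)$, provided that it adds a matching of maximum gain.

\paragraph{Challenge 1: A maximum-gain matching in one pass.}
We cannot find such a matching for given prices,
but we are free to change the prices first.
During the pass we add every edge that has positive gain and is not yet in $X$.
This never lowers the potential or any price.
When the pass ends, every edge of positive gain is therefore in memory,
and the best matching can be computed exactly.

\paragraph{Challenge 2: Odd sets.}
The passes ignore the odd-set constraints.
However, all passes together add each edge at most once.
Inside an odd set $S$ with $|S|\leq k$ they add at most
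$\binom{|S|}2\leq k(|S|-1)/2$ edges,
a $1/k$ fraction of the permitted $k^2(|S|-1)/2$.
For larger odd sets, the degree bound is already enough.

\paragraph{Challenge 3: Weights.}
With weights, the $t$ heaviest edges at a vertex are free,
and the price is twice the average of the next $k$ weights.
This rule has no preferred scale, so $W$ does not enter the number of rounds.

\paragraph{Comparison with prior methods.}
Chen~\cite{Che26} minimizes an exponentially penalized objective in phases.
Odd sets are protected by a partition built from minimum cuts,
each step calls a one-pass approximation algorithm,
and the dependence on $W$ is removed by the weight reduction of~\cite{BCDLST25}.
None of these components appears here.
We retain from that work the plan of pricing only the vertices
and solving accurately only on a sparse subgraph.

The closest earlier proof is Terao's~\cite{Ter26}, for unweighted graphs.
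It also grows a stored subgraph under the guidance of vertex prices.
Our answer to Challenge~2 is the primal form of his observation
that a small odd set spans so few edges that each can be charged individually.
Terao obtains the prices by solving a convex program in each pass,
measures progress by strong convexity,
calls a one-pass approximation algorithm,
and wraps the procedure in a binary search for $\mu(G)$.
Our prices are given by a formula,
and the greedy pass makes the other three steps unnecessary.

\subsection{Related work on prices}

Several other ingredients are familiar.
Rising vertex prices drive the bipartite auction of~\cite{ALT21}.
Pricing a constraint by its backlog, with a quadratic potential,
is the drift-plus-penalty method; see~\cite{Nee14}.
Prices that average the heaviest weights held by a vertex
occur in online allocation with free disposal~\cite{FKMMP09}.
Without weights, our pass resembles the insertion rule
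for edge-degree constrained subgraphs~\cite{BS15}.
It is folklore that the degree constraints nearly imply the large odd-set constraints.

\subsection{Preliminaries}

\paragraph{Conventions.}
Logarithms are to base $2$, and a word has $\Theta(\log n)$ bits.
We assume $\eps\geq1/(nW)$, since at that accuracy an approximate MWM is already exact.
For a multiset $X$ of edges, the members of $X$ are called \emph{copies},
$w(X)$ is their total weight,
and $\mu_w(X)$ is the largest weight of a matching made of edges that occur in $X$.

\paragraph{Borrowed results.}
Theorem~\ref{thm:streaming} depends only on the first of the following two results.

\begin{lemma}[Edmonds~\cite{Edm65}]
\label{lem:edmonds}
Let $x\in\mathbb R_{\geq0}^E$ satisfy $\sum_{e\ni v}x_e\leq1$ for all $v\in V$
and $\sum_{e\subseteq S}x_e\leq(|S|-1)/2$ for all $S\subseteq V$ of odd size.
Then $x$ is a convex combination of indicator vectors of matchings.
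In particular, its support contains a matching of weight at least $\sum_ew_ex_e$.
\end{lemma}

\begin{lemma}[Duan and Pettie~\cite{DP14}]
\label{lem:dp}
For $k\geq2$, a deterministic algorithm finds a $(1-1/k)$-MWM of an $m$-edge graph
with positive integer weights of $O(\log n)$ bits in $O(mk\log k)$ time.
\end{lemma}

\section{A Greedy Algorithm for General Weighted Matching}
\label{sec:algorithm}

Fix an integer $k\geq6$.
The state of the algorithm is a multiset $X$ of edges and a counter $t$.
For a vertex $v$, let $a_1(v)\geq a_2(v)\geq\cdots$ be the weights
of the copies in $X$ incident to $v$, followed by zeros.
The \emph{price} of a vertex and the \emph{gain} of an edge are
\[
    y_v=\frac2k\sum_{i=t+1}^{t+k}a_i(v),
    \qquad
    g_{uv}=w_{uv}-y_u-y_v.
\]
They always refer to the current $X$ and $t$.
One execution of the outer loop below is a \emph{round},
and the inner loop is its \emph{scan}.

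\begin{algorithm}[H]
\caption{Greedy pricing}
\label{alg:main}
\begin{algorithmic}[1]
\State $X\gets\varnothing$, $t\gets0$.
\While{$t<k^2$}
    \For{each edge $e$ of $G$, in any order}
        \State If $e\notin X$ and $g_e>0$, add a copy of $e$ to $X$.\label{line:greedy}
    \EndFor
    \State $I\gets$ an MWM under weights $g$ among the edges of $X$ with positive gain.\label{line:best}
    \State Add one more copy of each edge of $I$ to $X$.
    \State $t\gets t+1$.\label{line:tick}
\EndWhile
\State \Return an MWM of $X$ under weights $w$.\label{line:output}
\end{algorithmic}
\end{algorithm}

Let $b_r(v)=\sum_{i>r}a_i(v)$ be the weight at $v$ beyond its $r$ heaviest copies.
We analyze the algorithm with the potential
\[
    \Phi=\Bigl(1+\frac4k\Bigr)w(X)-\frac2k\sum_{v\in V}\ \sum_{r=t}^{t+k-1}b_r(v),
\]
which starts at zero.
Section~\ref{sec:progress} shows that $\Phi$ grows quickly,
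and Section~\ref{sec:rounding} shows that a large $\Phi$ forces a heavy matching in $X$.

\subsection{Progress within a round}
\label{sec:progress}

We first compute the effect of the two ways in which the state changes.

\begin{lemma}
\label{lem:steps}
The potential and the prices change as follows.
\begin{enumerate}[label=\arabic*.,nosep]
\item Adding a copy of $e$ raises $\Phi$ by at least the gain that $e$ had just before.
It lowers no price, and it changes prices only at the endpoints of $e$.
\item Increasing $t$ by one raises $\Phi$ by $\sum_vy_v$, evaluated just before.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a copy of $e$ changes the lists $a_i(\cdot)$ only at the endpoints of $e$,
and it lowers no entry. This gives the statement about prices.
At an endpoint $v$, the sum $b_r(v)$ grows by $w_e$ if $r=0$
and by $\min\{w_e,a_r(v)\}$ if $r\geq1$.
Bound this growth by $w_e$ for $r=t$ and by $a_r(v)$ for $r>t$.
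The term of $v$ subtracted in $\Phi$ then grows by at most
\[
    \frac2k\Bigl(w_e+\sum_{r=t+1}^{t+k-1}a_r(v)\Bigr)\leq\frac2kw_e+y_v.
\]
For $e=uv$, the potential thus rises by at least
$(1+4/k)w_e-(4/k)w_e-y_u-y_v=g_e$.

Increasing $t$ raises $\Phi$ by
$\frac2k\sum_v\bigl(b_t(v)-b_{t+k}(v)\bigr)=\sum_vy_v$.
\end{proof}

\begin{lemma}
\label{lem:round}
Every round raises $\Phi$ by at least $\mu_w(G)$.
\end{lemma}

\begin{proof}
The scan adds only edges of positive gain, so it does not lower $\Phi$.
Let $y$ and $g$ be the prices and gains when the scan ends,
and let $M^*$ be an MWM of $G$.
An edge that is still outside $X$ had nonpositive gain when it was scanned,
and no price has fallen since.
Hence all edges with $g_e>0$ are in $X$, and $g(I)\geq g(M^*)$.

The edges of $I$ are disjoint, so adding one does not change the gain of another.
By Lemma~\ref{lem:steps}, adding $I$ raises $\Phi$ by at least $g(I)$ and lowers no price.
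Increasing $t$ then raises $\Phi$ by at least $\sum_vy_v$.
The total is at least $g(M^*)+\sum_vy_v\geq w(M^*)$.
\end{proof}

\subsection{Rounding to a matching}
\label{sec:rounding}

Line~\ref{line:greedy} adds each edge at most once in the whole run.
The final state therefore meets the hypothesis of the next lemma.

\begin{lemma}
\label{lem:rounding}
Suppose that $t=k^2$ and that $X$ is the multiset sum
of a set of distinct edges and $k^2$ matchings.
Then $\mu_w(X)\geq(1-6/k)\,\Phi/k^2$.
\end{lemma}

\begin{proof}
Put $N=k^2+k$.
Let every vertex mark all of its copies except the $N$ heaviest,
and let $X'$ consist of the copies marked by neither endpoint.
Then $X'$ has maximum degree at most $N$, and $w(X)-w(X')\leq\sum_vb_N(v)$.
Since $b_r(v)\geq b_N(v)$ for $r\leq N$, and since $1+4/k\leq2$,
\[
    \Phi\leq\Bigl(1+\frac4k\Bigr)w(X)-2\sum_vb_N(v)\leq\Bigl(1+\frac4k\Bigr)w(X').
\]

Let $S$ be a vertex set of odd size $s$.
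The number of copies of $X'$ inside $S$ is at most
\[
    \binom s2+k^2\,\frac{s-1}2\quad\text{if }s\leq k,
    \qquad\text{and}\qquad
    \frac{Ns}2\quad\text{if }s\geq k+1,
\]
by the hypothesis on $X$ and by the degree bound, respectively.
Both bounds are at most $(k+1)^2(s-1)/2$;
for the second, note that $ks\leq(k+1)(s-1)$.
As also $N\leq(k+1)^2$, Lemma~\ref{lem:edmonds} applies to
the multiplicity vector of $X'$ divided by $(k+1)^2$.
It gives $w(X')\leq(k+1)^2\mu_w(X)$, so
\[
    \Phi/k^2\leq(1+4/k)(1+1/k)^2\,\mu_w(X).
\]
Finally, $(1-6/k)(1+4/k)(1+1/k)^2\leq1$, because $1+z\leq\exp(z)$ for all real $z$.
\end{proof}

\section{Semi-Streaming Implementation}
\label{sec:streaming}

It remains to bound the size of $X$.
This is the reason for the factor $2$ in the prices.

\begin{lemma}
\label{lem:size}
At all times, $|X|\leq2\mu(G)(k^2+k)\log(2W)$.
\end{lemma}

\begin{proof}
Group the edges into at most $\log(2W)$ classes by the value of $\lfloor\log w_e\rfloor$.
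Suppose that an endpoint $v$ of $e$ already has $k^2+k$ copies in the class of $e$.
Then $a_i(v)>w_e/2$ for all $i\leq k^2+k$.
As $t<k^2$, this gives $y_v>w_e$, so $e$ has negative gain.
Copies are added only at positive gain,
so no vertex ever has more than $k^2+k$ copies in one class.
Finally, every copy meets one of the $2\mu(G)$ endpoints of a fixed MCM.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:streaming}]
Run Algorithm~\ref{alg:main} with $k=\lceil6/\eps\rceil$.
Each scan is one pass and nothing else reads the stream, so there are $k^2$ passes.
By Lemma~\ref{lem:round}, the final potential is at least $k^2\mu_w(G)$.
By Lemma~\ref{lem:rounding}, the output has weight at least
$(1-6/k)\mu_w(G)\geq(1-\eps)\mu_w(G)$.

Only $X$ and $t$ are stored, and prices are computed from them when needed.
Each copy, and each of the integers $ky_v$ and $kg_e$, takes $O(\log n)$ bits.
The matchings in lines~\ref{line:best} and~\ref{line:output} can be found
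in $O(|X|)$ words, for instance by trying all subsets of $X$.
Lemma~\ref{lem:size} now gives the space bound.
Items~1 and~2 are the cases $W=1$ and $W=n^{O(1)}$.
\end{proof}

\paragraph{Remark.}
Exhaustive search is not essential.
If lines~\ref{line:best} and~\ref{line:output} use Lemma~\ref{lem:dp},
the running time is polynomial,
and the same proof loses only two more factors of $1-1/k$.

\section{Incremental Implementation}
\label{sec:incremental}

This section is not needed for Theorem~\ref{thm:streaming}.
As in~\cite{Che26}, we suspend the algorithm
for as long as its state certifies that the current output is good.

Let $k=\lceil9/\eps\rceil$, and keep an output matching $M$, initially empty.
A \emph{phase} is a run of Algorithm~\ref{alg:main} on the current graph, with two changes.
\begin{enumerate}[label=\arabic*.,nosep]
\item Lines~\ref{line:best} and~\ref{line:output} compute $(1-1/k)$-MWMs by Lemma~\ref{lem:dp}.
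\item Let $\Gamma$ be the current $\sum_vy_v$ plus the total gain of the copies
added since the end of the latest scan, each gain measured just before its addition.
Before line~\ref{line:tick}, as long as $(1-8/k)\Gamma\leq w(M)$,
\emph{wait} for the next inserted edge and apply line~\ref{line:greedy} to it.
\end{enumerate}
When a phase ends, its result replaces $M$ and a new phase starts.

\begin{lemma}
\label{lem:wait}
Whenever the algorithm waits, $M$ is a $(1-\eps)$-MWM.
\end{lemma}

\begin{proof}
Let $M^*$ be an MWM of the current graph.
With the current prices and gains, $w(M^*)\leq\sum_vy_v+g(M^*)$.
No gain has increased since this round began.
At the end of the scan all edges of positive gain were in $X$,
so the edges of $M^*$ present then have total gain at most $1/(1-1/k)$
times the contribution of $I$ to $\Gamma$.
A later edge either arrived with nonpositive gain or contributed its gain to $\Gamma$.
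Hence $\Gamma\geq(1-1/k)w(M^*)$,
and $w(M)\geq(1-8/k)\Gamma\geq(1-9/k)w(M^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incremental}]
Lemma~\ref{lem:wait} gives the approximation, so we bound the time.
By Lemma~\ref{lem:steps}, a completed round raises $\Phi$
by at least the final value of $\Gamma$, which exceeds $w(M)/(1-8/k)$.
By Lemma~\ref{lem:rounding}, a completed phase returns a matching of weight more than
\[
    \frac{(1-1/k)(1-6/k)}{1-8/k}\,w(M)\geq(1+1/k)\,w(M).
\]
Matching weights are integers at most $nW$, so there are $O(k\log n)$ phases.

The proof of Lemma~\ref{lem:size} still applies, so $|X|=O(nk^2\log n)$.
Store a flag for membership in $X$ with each edge.
Store with each vertex its price and a sorted array of its $k^2+k$ heaviest weights.
Then testing an edge takes $O(1)$ time,
adding a copy and updating $\Gamma$ takes $O(k^2)$ time,
and increasing $t$ takes $O(nk)$ time.
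All additions in a phase cost $O(nk^4\log n)$.
Apart from additions, a round costs $O(m)$ for scanning and waiting,
and $O(nk^3\log^2n)$ for Lemma~\ref{lem:dp} with the integer weights $kg_e$.
A phase thus takes $O(mk^2+nk^5\log^2n)$ time.
Multiplying by the number of phases proves the theorem.
\end{proof}

\begin{thebibliography}{MMSS25}

\bibitem[AG18]{AG18}
K.~J. Ahn and S.~Guha.
Access to data and number of iterations: Dual primal algorithms for maximum matching
under resource constraints.
\emph{ACM Transactions on Parallel Computing}, 4(4), 2018.

\bibitem[ALT21]{ALT21}
S.~Assadi, S.~C. Liu, and R.~E. Tarjan.
An auction algorithm for bipartite matching in streaming and massively parallel
computation models.
In \emph{SOSA}, 2021.

\bibitem[Ass24]{Ass24}
S.~Assadi.
A simple $(1-\eps)$-approximation semi-streaming algorithm for maximum (weighted) matching.
In \emph{SOSA}, 2024. Journal version in \emph{TheoretiCS}, 4, 2025.

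\bibitem[BCD+25]{BCDLST25}
A.~Bernstein, J.~Chen, A.~Dudeja, Z.~Langley, A.~Sidford, and T.-W. Tu.
Matching composition and efficient weight reduction in dynamic matching.
In \emph{SODA}, 2025.

\bibitem[BS15]{BS15}
A.~Bernstein and C.~Stein.
Fully dynamic matching in bipartite graphs.
In \emph{ICALP}, 2015.

\bibitem[Che26]{Che26}
J.~Chen.
Faster semi-streaming and dynamic approximate maximum weight matchings in general graphs:
A unified framework.
arXiv:2611.02105, 2026.

\bibitem[DP14]{DP14}
R.~Duan and S.~Pettie.
Linear-time approximation for maximum weight matching.
\emph{Journal of the ACM}, 61(1), 2014.

\bibitem[Edm65]{Edm65}
J.~Edmonds.
Maximum matching and a polyhedron with $0,1$-vertices.
\emph{Journal of Research of the National Bureau of Standards}, 69B:125--130, 1965.

\bibitem[FKM+05]{FKMSZ05}
J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and J.~Zhang.
On graph problems in a semi-streaming model.
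\emph{Theoretical Computer Science}, 348(2--3):207--216, 2005.

\bibitem[FKM+09]{FKMMP09}
J.~Feldman, N.~Korula, V.~Mirrokni, S.~Muthukrishnan, and M.~P\'al.
Online ad assignment with free disposal.
In \emph{WINE}, 2009.

\bibitem[FMU22]{FMU22}
M.~Fischer, S.~Mitrovi\'c, and J.~Uitto.
Deterministic $(1+\eps)$-approximate maximum matching with $\mathrm{poly}(1/\eps)$ passes
in the semi-streaming model and beyond.
In \emph{STOC}, 2022.

\bibitem[HS23]{HS23}
S.-E. Huang and H.-H. Su.
$(1-\eps)$-approximate maximum weighted matching in $\mathrm{poly}(1/\eps,\log n)$ time
in the distributed and parallel settings.
In \emph{PODC}, 2023.

\bibitem[IKY25]{IKY25}
T.~Izumi, N.~Kitamura, and Y.~Yamaguchi.
Forgetting alternation and blossoms: A new framework for fast matching augmentation
and its applications to sequential/distributed/streaming computation.
arXiv:2511.08210, 2025.

\bibitem[MMSS25]{MMSS25}
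S.~Mitrovi\'c, A.~Mukherjee, P.~Sankowski, and W.-H. Sheu.
Faster semi-streaming matchings via alternating trees.
In \emph{ICALP}, 2025.

\bibitem[Nee14]{Nee14}
M.~J. Neely.
A simple convergence time analysis of drift-plus-penalty for stochastic optimization
and convex programs.
arXiv:1412.0791, 2014.

\bibitem[Ter26]{Ter26}
T.~Terao.
Improved pass complexity for semi-streaming matching in general graphs
via budgeted price approach.
arXiv:2610.22718, 2026.

\end{thebibliography}

\end{document}
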